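\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OFF}{OFF}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MAE}{MAE}
\DeclareMathOperator{\cost}{Cost}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{Randomized List Update Is Not $3/2$-Competitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the list update problem and its generalization to set requests, online Min-Sum Set Cover (MSSC). In the standard model of Sleator and Tarjan, the best lower bound on the randomized competitive ratio of list update has been Teia's bound of $3/2$, from 1993. Larger bounds were known only in the partial cost model. They use a list of five elements and do not carry over to the standard model.

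We show that $3/2$ cannot be attained: on sufficiently long lists, every randomized online algorithm has competitive ratio at least $1.50015$ in the standard model. We first reduce the task to a one-shot game, in which the algorithm serves a short sequence and then pays its distance to a hidden permutation. We then construct such a game in which three groups of elements make incompatible demands on the algorithm's list. The proof needs no computer search.

For online MSSC with requests of size $r\ge3$, we also show that the Move-All-Equally algorithm has static competitive ratio $2^{\Omega(\sqrt{\log n\cdot\log r})}$. This matches the upper bound of Fotakis et al.\ up to the constant in the exponent and disproves their conjecture that the ratio depends only on $r$.
\end{abstract}

\section{Introduction}

In the list update problem~\cite{ST85}, an algorithm keeps $n$ elements in a list and receives requests to them one at a time. Accessing the element at position $i$ costs $i$. Right after the access, the algorithm may move that element toward the front at no cost, which is called a \emph{free exchange}. At any time it may swap two adjacent elements at cost $1$, which is called a \emph{paid exchange}. This is the \emph{standard}, or full cost, model. In the \emph{partial cost} model, an access to position $i$ costs $i-1$.

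\paragraph{Online Min-Sum Set Cover.} Fotakis, Kavouras, Koumoutsos, Skoulakis and Vardas~\cite{FKKSV20} extended list update to requests that are sets of $r$ elements. The access cost is the position of the first requested element in the list, and all exchanges are paid. They showed that the deterministic ratio against the best static list is $\Theta(r)$, and they observed that randomization achieves $1+\epsilon$ against this benchmark. Against an optimum that also reorders its list, the power of randomization is not understood even for classical list update. This question is our main subject.

\paragraph{Benchmarks.} A randomized algorithm $\ALG$ is $\rho$-competitive if there is a constant $b$, which may depend on $n$, such that $\E[\cost(\ALG)]\le\rho\cdot\cost(\OPT)+b$ for every request sequence. The sequence is fixed in advance, so the adversary is oblivious. For list update, $\OPT$ is the optimal offline algorithm and may reorder its list. In our result on MSSC, it is the best static list.

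\paragraph{Previous Work on List Update.} Move-to-Front is $2$-competitive~\cite{ST85}, which is optimal for deterministic algorithms on long lists. Irani~\cite{Ira91} showed that randomization helps. Improvements by Reingold, Westbrook and Sleator~\cite{RWS94} and by Albers~\cite{Alb98} led to the $1.6$-competitive algorithm COMB of Albers, von Stengel and Werchner~\cite{ASW95}.

In the partial cost model, two elements already give a lower bound of $3/2$. Teia~\cite{Tei93} proved the same bound in the standard model, as $n\to\infty$. Amb\"uhl, G\"artner and von Stengel~\cite{AGS01} used game trees on five elements to obtain $1.50084$ in the partial cost model, and Amb\"uhl~\cite{Amb02} raised this to $1.50115$. These two bounds do not apply to the standard model, where on five elements the extra unit paid for every access outweighs the gain. To our knowledge, Teia's bound has remained the best one in the standard model (see the accounts in~\cite{AGS13,BBB25}), so a $3/2$-competitive algorithm had not been ruled out.

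\subsection{Our Results}

Our main result is that no such algorithm exists.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, every randomized online algorithm for list update on $n$ elements has competitive ratio at least $1.50015$ in the standard model.
\end{theorem}

The theorem covers all algorithms, including those that use paid exchanges. Its point is that the inequality with $3/2$ is strict. The margin is small, we have not optimized it, and it does not improve the bound of~\cite{Amb02} for the partial cost model.

The difficulty is that the list must be long. Its cost is then a sum over $\Theta(n^2)$ pairs of elements, and an obstruction helps only if it affects a constant fraction of them. One might replace each element of a hard five-element instance by a large block. But the elements of a block would then be requested in a predictable way, and the algorithm would serve the pairs inside blocks at a ratio well below $3/2$. This loses far more than the obstruction gains.

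We instead use blocks of two sizes. Each \emph{heavy} block is requested at most once in our game, which keeps its internal pairs at ratio $3/2$. Only \emph{light} blocks are requested twice. Our gain comes from pairs with one heavy and one light element, and it exceeds the loss on pairs of light elements. To repeat the game we use Teia's request sequence, and we show that it restores the starting position of the game without lowering the ratio below $3/2$.

\paragraph{Memoryless Algorithms.} On a set request whose first element is at position $p$, the Move-All-Equally algorithm ($\MAE$) of~\cite{FKKSV20} advances every requested element by $p-1$ positions. Fotakis et al.\ proved that its static competitive ratio is $\Omega(r^2)$ and $2^{O(\sqrt{\log n\cdot\log r})}$, and conjectured that it is bounded by a function of $r$. We show that their upper bound is the right one.

\begin{theorem}\label{thm:mae}
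There is a constant $C$ such that, for all $r\ge3$ and $n\ge r^C$, the competitive ratio of $\MAE$ against the best static list is $2^{\Omega(\sqrt{\log n\cdot\log r})}$.
\end{theorem}

\subsection{Further Related Work}

\paragraph{Pairs and Partial Orders.} Splitting the cost of a list algorithm among pairs goes back to Bentley and McGeoch~\cite{BM85}. An algorithm is \emph{projective} if the order of two elements depends only on their initial order and on the requests to them. No projective algorithm beats $1.6$ in the partial cost model~\cite{AGS13}. The optimal rule for two elements fixes the order of some pairs and asks that each other pair be ordered by a fair coin. Albers, von Stengel and Werchner~\cite{ASW96} described these demands by a partial order, and the lower bound of~\cite{AGS01} rests on the fact that a list cannot always meet them. Our game builds on this viewpoint.

\paragraph{Dynamic MSSC and Paid Exchanges.} Against an optimum that reorders its list, online MSSC has $O(r^2)$-competitive algorithms, both randomized~\cite{BM23} and deterministic~\cite{BBT23}. The deterministic one keeps a budget for each element and is also $O(r)$-competitive against a static list. List update without free exchanges is studied in~\cite{RWS94,AJ20,BBB25}.

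\subsection{Preliminaries}

\paragraph{Notation.} An \emph{inversion} between two lists is a pair of elements that they order differently. The \emph{cost of a pair} $\{u,v\}$ is the number of paid exchanges of $u$ and $v$, plus the number of accesses to one of them while the other is ahead. The partial cost of an algorithm is the sum of the costs of all pairs. Its standard cost is the partial cost plus the number of requests. In Sections~\ref{sec:reduction} and~\ref{sec:gadget}, \emph{cost} means partial cost unless we say otherwise.

The list \emph{after a request} is the list right after the free exchange that follows the access. The order of $u$ and $v$ changes only through a paid exchange of these two elements, or through a free exchange after an access to the one that is behind. This gives the following facts.

\begin{observation}\label{obs:basic}
Consider the requests to a pair $\{u,v\}$.
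\begin{enumerate}[(i)]
\item If $u$ is behind $v$ at some moment and the next request is to $u$, then the pair costs at least $1$ from that moment through the access to $u$.
\item If a request to $u$ is followed by a request to $v$, then the pair costs at least $1$ from the access to $u$ through the access to $v$.
\end{enumerate}
\end{observation}

For (ii), either $u$ is behind when it is accessed, or it is still ahead after the request and (i) applies to $v$.

\section{From One-Shot Games to Lower Bounds}\label{sec:reduction}

We begin by reducing the lower bound to a game that is played only once.

\begin{definition}
A \emph{gadget} on $c$ elements consists of an initial list and a distribution over pairs $(\sigma,\lambda)$, where $\sigma$ is a sequence of at most $c$ requests and $\lambda$ is a list, called the \emph{target}. It comes with an offline strategy that starts from the initial list, serves $\sigma$ and ends at $\lambda$. We write $\omega$ for the expected cost of this strategy.

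An online algorithm starts from the initial list and serves $\sigma$ without seeing $\lambda$. After the last request it makes a \emph{final payment} of $1$ for each inversion between its list and $\lambda$. The gadget has \emph{surplus} $\Delta$ if every deterministic online algorithm pays at least $\frac32\omega+\Delta$ in expectation.
\end{definition}

\begin{theorem}\label{thm:reduction}
Suppose that a gadget on $c\le n$ elements has offline cost $\omega$ and surplus $\Delta\ge0$. Let $p$ be the probability of at least $c$ heads in $n$ fair coin tosses. Then, in the standard model on $n$ elements, every randomized online algorithm has competitive ratio at least
\[
\frac32+\frac{p\Delta-6n}{\binom n2+p\omega+4n}\,.
\]
\end{theorem}

We define a random request sequence together with an offline algorithm $\OFF$. The sequence consists of rounds, and each round has two parts.

\begin{enumerate}
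\item \emph{The sweep.} Visit all elements in the order in which $\OFF$ holds them at the start of the round. Independently for each element, request it once or three times in a row, with probability $1/2$ each. In the second case the element is \emph{tripled}, and $\OFF$ moves it to the front after its first request. $\OFF$ makes no other moves.
\item \emph{The gadget.} If at least $c$ elements were tripled, play the gadget with fresh randomness on the first $c$ elements of the list of $\OFF$, all of which were tripled. Their order in that list is the initial list of the gadget, and $\OFF$ follows the gadget's offline strategy.
\end{enumerate}

In a sweep, every pair costs $\OFF$ exactly $1$, paid at the first request to the element visited later. Hence the expected cost of $\OFF$ in a round is $\binom n2+p\omega$.

Fix a deterministic online algorithm $\ALG$ and a round, and condition on everything that happened before this round. Let $\Phi$, $\Phi'$ and $\Phi''$ be the numbers of inversions between the lists of $\ALG$ and $\OFF$ at the start of the round, after the sweep, and at the end of the round. Let $\Psi$ count the inversions after the sweep in which both elements were tripled.

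\paragraph{The Cost of a Sweep.} Without the term $2\Psi$, the next lemma is essentially Teia's argument~\cite{Tei93}. The extra term will pay for bringing $\ALG$ to the initial list of the gadget.

\begin{lemma}\label{lem:sweep}
If $C_1$ is the cost of $\ALG$ in the sweep, then $\E[C_1+\Phi'-2\Psi]\ge\Phi+\frac32\binom n2$.
\end{lemma}

\begin{proof}
Fix a pair in which $x$ is visited before $y$. Let $\phi$ and $\phi'$ indicate that the pair is an inversion before and after the sweep. We split its cost into three periods.

The first period ends with the first access to $x$. If $\phi=1$, then $x$ starts behind $y$. So this period costs at least $\phi$.

The second period ends with the first access to $y$. Look at the list after the first request to $x$, which does not depend on whether $x$ is tripled. If $x$ is ahead of $y$, the period costs at least $1$. If $x$ is behind and is tripled, the period costs at least $1$ through the second access to $x$. By Observation~\ref{obs:basic}(ii), it costs at least $1$ more from the third access to $x$ onward. In both cases the expected cost is at least $1$.

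Let $t$ be the cost of the third period, which is the rest of the sweep. Let $\beta$ indicate that $y$ is behind $x$ after the first request to $y$. This does not depend on whether $y$ is tripled.
\begin{itemize}
\item If $y$ is not tripled, then $\OFF$ ends with $x$ ahead. If $\beta=0$, then $\ALG$ either pays for an exchange or ends with an inversion. So $t+\phi'\ge1-\beta$.
\item If $y$ is tripled, then $\OFF$ ends with $y$ ahead. The cost through the second access to $y$ is at least $\beta$. If $\phi'=1$, then either $y$ is behind at its third access or a paid exchange follows that access. So $t-\phi'\ge\beta$.
\end{itemize}
Therefore $\E\big[t+\phi'-2\phi'\cdot\mathbf 1[y\text{ is tripled}]\big]\ge1/2$. This remains true if we replace the indicator by the smaller indicator that both elements are tripled. Adding the three periods and summing over all pairs proves the lemma.
\end{proof}

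\paragraph{The Cost of the Gadget.} We now condition on the sweep as well.

\begin{lemma}\label{lem:play}
If the gadget is played and $C_2$ is the cost of $\ALG$ in it, then
\[
\E[C_2+\Phi'']\ge\Phi'-2\Psi+\tfrac32\omega+\Delta .
\]
\end{lemma}

\begin{proof}
Call a pair \emph{inner} if both elements belong to the gadget, and \emph{outer} otherwise. We use the subscripts ``in'' and ``out'' accordingly. Note that $\Phi'_{\rm in}\le\Psi$.

The restriction of $\ALG$ to the elements of the gadget is an online list algorithm whose cost is $C_{2,\rm in}$. We can make it start from the initial list of the gadget by adding $\Phi'_{\rm in}$ paid exchanges. Its final payment is $\Phi''_{\rm in}$. Hence
\[
\E[C_{2,\rm in}+\Phi''_{\rm in}]\ge\tfrac32\omega+\Delta-\Phi'_{\rm in}.
\]
During the gadget, $\OFF$ does not change the order of any outer pair. If $\ALG$ changes the order of a pair, that pair costs at least $1$. So $C_{2,\rm out}+\Phi''_{\rm out}\ge\Phi'_{\rm out}=\Phi'-\Phi'_{\rm in}$. Add the two inequalities.
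\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If the gadget is not played, then $C_2=0$ and $\Phi''=\Phi'\ge\Phi'-2\Psi$. With Lemmas~\ref{lem:sweep} and~\ref{lem:play}, this gives
\[
\E[C_1+C_2+\Phi''-\Phi]\ge\tfrac32\Big(\tbinom n2+p\omega\Big)+p\Delta .
\]
Over $T$ rounds the numbers of inversions telescope. So the expected cost of $\ALG$ is at least $T$ times the right-hand side, minus $\binom n2$. A round has at most $4n$ requests, so the expected standard cost of $\OFF$ is at most $T\big(\binom n2+p\omega+4n\big)$.

The distribution of the sequence does not depend on $\ALG$. The lower bound on its cost therefore holds for randomized algorithms too, by averaging over their random choices. Letting $T\to\infty$ proves the theorem.
\end{proof}

\section{A Gadget with Positive Surplus}\label{sec:gadget}

The main result of this section is the following.

\begin{theorem}\label{thm:gadget}
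For every integer $k\ge1$, there is a gadget on $18k$ elements with $\omega\le61k^2$ and surplus $3k^2/28$.
\end{theorem}

At a high level, the construction has three ingredients.

\begin{enumerate}
\item There are three heavy blocks $X_1,X_2,X_3$, whose order in the target is random. A light block $Y_i$ is attached to each $X_i$. We prepare this situation with requests on which every affected pair costs $3/2$ in expectation, whatever the algorithm does.
\item We then request a random light block $Y_I$. In the target, $Y_I$ precedes the other two heavy blocks, and it usually follows $X_I$. An element of $Y_I$ can be placed in this way only if $X_I$ is the first heavy block in the algorithm's list. The algorithm needs this to happen with probability $1/2$ to break even, but it can only achieve $1/3$.
\item After seeing $I$, the algorithm could bring $X_I$ forward by paid exchanges. With a small probability, the target does not have $X_I$ as its first heavy block. Since heavy blocks are larger than light ones, this small risk makes the repair unprofitable.
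\end{enumerate}

\subsection{The Construction}

Let $m=5k$ and $q=1/7$. The initial list consists of the blocks
\[
X_1\;Y_1\;X_2\;Y_2\;X_3\;Y_3,\qquad |X_i|=m,\quad |Y_i|=k.
\]
We call $X_i\cup Y_i$ \emph{group} $i$. To \emph{scan} a block is to request each of its elements once, in their initial order. The sequence and the order of the blocks in the target are generated as follows.

\begin{enumerate}
\item Scan $Y_2$. With probability $1/2$, stop. The target then consists of the two units $X_1Y_1$ and $Y_2$ in uniformly random order, followed by $X_2\,X_3\,Y_3$.
\item Scan $X_2$ and then $Y_3$. With probability $1/2$, stop. The target then consists of the three units $X_1Y_1$, $X_2Y_2$ and $Y_3$ in uniformly random order, followed by $X_3$.
\item Scan $X_3$.
\item Choose a uniformly random permutation $(I,J,K)$ of $(1,2,3)$, scan $Y_I$, and stop. The target is
\begin{align*}
&X_I\;Y_I\;X_J\;Y_J\;X_K\;Y_K &&\text{with probability }1-q,\\
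&Y_I\;X_J\;X_I\;Y_J\;X_K\;Y_K &&\text{with probability }q.
\end{align*}
\end{enumerate}

Inside the target, each block that was scanned has an independent, uniformly random order. The other blocks keep their initial order. There are at most $13k$ requests.

We call Steps 1--3 the \emph{preparation}. A run is \emph{complete} if it reaches Step~4, which happens with probability $1/4$. The event $I=i$ is understood to include that the run is complete.

\begin{lemma}\label{lem:fair}
Let $u$ and $v$ belong to groups $j$ and $i$, with $j<i$, and suppose that $v$ is requested in the preparation. Given the requests up to and including this one, $u$ precedes $v$ in the target with probability $1/2$.
\end{lemma}

\begin{proof}
The requests so far tell us only which stops have been passed. So it suffices to check the claim separately for each step at which the run can end. If it ends in Step~1 or~2, then $u$ and $v$ lie in different units, and the units are in uniformly random order.

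Suppose that the run is complete. For two heavy or two light elements, the claim follows by symmetry. In both forms of the target, and for $a\ne b$, the block $Y_a$ precedes $X_b$ exactly when $(a,b)$ is one of $(I,J)$, $(I,K)$, $(J,K)$. This has probability $1/2$.
\end{proof}

\subsection{The Offline Cost}

\begin{lemma}\label{lem:offline}
There is an offline strategy with the following pair costs.
\begin{enumerate}[(a)]
\item A pair inside a block costs the number of times the block is scanned.
\item A pair $u,v$ from groups $j<i$, respectively, costs $1$ if $v$ is requested, and $0$ otherwise.
\item A pair $x\in X_i$, $y\in Y_i$ costs the number of requests to $y$.
\end{enumerate}
Its expected cost satisfies $\omega\le61k^2$.
\end{lemma}

\begin{proof}
The strategy keeps every block contiguous. It leaves the inside of a block unchanged until the last scan of that block. During this scan it uses free exchanges to insert each element at its target place among the preceding elements of the block. This gives (a).

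Whole blocks are moved by paid exchanges. The strategy keeps the \emph{opened} blocks at the front, in their target order, followed by the other blocks in their initial order. It opens $X_1$ and $Y_1$ at the start. For $i=2,3$, just before $Y_i$ is scanned in the preparation, it opens $Y_i$, and it also opens $X_i$ if $X_i$ is going to be scanned. Only pairs that have to change order are exchanged. The strategy ends at the target.

For (b), if $v$ is never requested, then its block is never opened and the pair costs nothing. Otherwise the pair costs $1$, either when the block of $v$ is opened or at the first access to $v$. A request to $u$ in the preparation comes earlier, while $u$ is still ahead. A request in Step~4 adds nothing, because $Y_I$ is then ahead of both other groups.

For (c), if $x$ precedes $y$ in the target, then the pair costs $1$ for each request to $y$. If $y$ precedes $x$, then the pair is exchanged once before either element is requested, and it costs $1$ more if $x$ is requested. There are two ways for this to happen. If the run stops right after the scan of $Y_i$ in the preparation, or if $I=i=1$, then $y$ is requested once and $x$ never. If $I=i\ge2$, then $y$ is requested twice and $x$ once. This proves (c).

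By (a)--(c), we may charge each request in the preparation the number of elements initially ahead of it, and charge Step~4 the amount $km+\binom k2\le5.5k^2$. The scans of $Y_2$, $X_2$, $Y_3$ and $X_3$ are charged at most $11.5k^2$, $42.5k^2$, $17.5k^2$ and $72.5k^2$. Hence
\[
\omega\le\Big(11.5+\frac{42.5+17.5}2+\frac{72.5+5.5}4\Big)k^2=61k^2. \qedhere
\]
\end{proof}

\subsection{The Online Cost}

Fix a deterministic online algorithm $\ALG$. We include the final payment in the cost of each pair.

At any moment, the \emph{winner} of a pair is the element of the pair that is requested next. If neither is requested again, it is the one that comes first in the target. The \emph{gap} that starts at this moment lasts through the next access to the pair, or through the final payment if there is no such access. If the winner is behind at the start of the gap, then the gap costs at least $1$. In particular, suppose that a given element is the winner with probability $s\le1/2$, conditioned on the requests so far. Then the expected cost of the gap is at least $s$, and it is at least $1-s$ if this element is ahead.

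In a complete run, let $\pi$ be the list of $\ALG$ after the last request of the preparation. For $y\in Y_I$, let $\pi_y$ be its list after the request to $y$ in Step~4. Let $Z=X_J\cup X_K$, and define
\begin{align*}
A&=\#\{(y,x)\in Y_I\times X_I:\ y\text{ is ahead of }x\text{ in }\pi_y\},\\
B&=\#\{(y,z)\in Y_I\times Z:\ z\text{ is ahead of }y\text{ in }\pi_y\},\\
R&=\#\{(x,z)\in X_I\times Z:\ z\text{ is ahead of }x\text{ in }\pi,\text{ and behind }x\text{ in some }\pi_y\}.
\end{align*}
Thus $A$ and $B$ count the two ways of misplacing a light element, and $R$ counts repairs. All three are determined by the request sequence. Let $\theta=1-2q=5/7$.

\begin{lemma}\label{lem:online}
The expected cost of $\ALG$ in the gadget is at least
\[
\frac32\,\omega-\frac{k^2}{24}+\frac14\,\E\Big[\theta\Big(A-\frac{km}2\Big)+B+qR\ \Big|\ \text{complete}\Big].
\]
\end{lemma}

\begin{proof}
We compare each of the three kinds of pairs with $3/2$ times its cost in Lemma~\ref{lem:offline}.

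\paragraph{Pairs inside a block.} Each scan costs the pair at least $1$, by Observation~\ref{obs:basic}(ii). If the block is scanned at all, its target order is independent of the requests, so the expected final payment is $1/2$. A block that is scanned once therefore costs at least $3/2$ per pair. A block that is scanned twice costs at least $5/2$ per pair, which is $1/2$ less than $\frac32\cdot2$. A block is scanned twice only if $I\in\{2,3\}$, which has probability $1/6$. The total shortfall is at most $\frac16\cdot\frac12\binom k2\le k^2/24$.

\paragraph{Pairs from different groups.} Let $u,v$ belong to groups $j<i$, and suppose that $v$ is requested. Since $v$ starts behind $u$, the pair costs at least $1$ through the first access to $v$. Consider the gap that starts after this request. Any later request to the pair is to an element of $Y_I$, and $Y_I$ precedes both other groups in the target. So the winner is always the element that comes first in the target. Let $e$ indicate that the winner is behind at the start of the gap. The gap costs at least $e$, and by Lemma~\ref{lem:fair} the expectation of $e$ is $1/2$. This accounts for $3/2$.

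In a complete run there are two further charges. First, let $(y,z)$ be counted by $B$. The gap above ended with the access to $y$ in Step~4. After that request $y$ is behind $z$, although it precedes $z$ in the target. This costs $1$ more.

Second, let $(x,z)$ be counted by $R$, and suppose that $z$ precedes $x$ in the target. For this pair, the gap starts no later than the end of the preparation and runs through the final payment. The order of the pair agrees with the target in $\pi$ and disagrees with it in some $\pi_y$. The gap therefore costs at least $e$ until $\pi$ is reached, at least $1$ more until $\pi_y$, and at least $1$ after that. Now $z$ precedes $x$ in the target exactly when the target has the second form and $z\in X_J$. Given the request sequence, this has probability $q/2$. So each pair counted by $R$ adds at least $2\cdot q/2=q$ in expectation.

\paragraph{Pairs $x\in X_i$, $y\in Y_i$.} Suppose that $y$ is requested in the preparation, so $i\ge2$. The pair costs at least $1$ through this access. In the gap that follows, $y$ wins if the run stops right after the scan of $Y_i$, and $x$ wins otherwise. Each has probability $1/2$. This accounts for $3/2$ for the request to $y$ in the preparation.

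It remains to account for a request to $y$ in Step~4, which occurs when $I=i$. If $i=1$, the pair costs at least $1$ through that access, since $y$ starts behind $x$. If $i\ge2$, consider the gap after the request to $x$, if there is one. Here $y$ wins exactly when $I=i$. Given the requests so far, this has probability at most $1/3$, so the expected cost of the gap is at least this probability. In both cases we obtain an expected cost of at least $\Pr[I=i]$.

Finally, suppose that $I=i$, and consider the gap after the request to $y$ in Step~4. Now $y$ wins with probability $q$. The expected cost is at least $q$, and at least $1-q=q+\theta$ if $y$ is ahead of $x$ in $\pi_y$. Compared with $3/2$, the request in Step~4 thus contributes
\[
1+q+\theta\cdot\mathbf 1[y\text{ ahead of }x\text{ in }\pi_y]-\tfrac32
=\theta\big(\mathbf 1[y\text{ ahead of }x\text{ in }\pi_y]-\tfrac12\big).
\]
The sum over $X_I\times Y_I$ is $\theta(A-km/2)$.

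Adding the three kinds of pairs and using $\Pr[\text{complete}]=1/4$ proves the lemma.
\end{proof}

The next lemma is the only place where we use that the orders of the pairs come from a single list.

\begin{lemma}\label{lem:count}
$\E\big[A+B+\tfrac kmR\ \big|\ \text{complete}\big]\ge\tfrac23km$.
\end{lemma}

\begin{proof}
Call a triple in $X_1\times X_2\times X_3$ \emph{blocked} if its element from $X_I$ is not the first of the three in $\pi$. Let $N$ be the number of blocked triples. The list $\pi$ does not depend on $I$, and each triple is blocked for exactly two of the three values of $I$. So $\E[N\mid\text{complete}]=\frac23m^3$.

Take a blocked triple and an element $y\in Y_I$. The triple contains elements $x\in X_I$ and $z\in Z$ with $z$ ahead of $x$ in $\pi$. If $x$ is ahead of $z$ in $\pi_y$, then $(x,z)$ is counted by $R$. Otherwise $z$ is ahead of $x$ in $\pi_y$. Wherever $y$ stands, it is then ahead of $x$ or behind $z$. So $(y,x)$ is counted by $A$ or $(y,z)$ is counted by $B$.

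There are $kN$ choices of the triple and of $y$. A pair counted by $A$ or $B$ arises from at most $m^2$ of them, and a pair counted by $R$ from at most $km$. Hence $kN\le m^2(A+B)+kmR$. Divide by $m^2$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
The bound on $\omega$ is Lemma~\ref{lem:offline}. Our parameters satisfy $\theta\le1$ and $q=\theta k/m$, so
\[
\theta\Big(A-\frac{km}2\Big)+B+qR\ \ge\ \theta\Big(A+B+\frac kmR-\frac{km}2\Big).
\]
By Lemma~\ref{lem:count}, the conditional expectation of the right-hand side is at least $\theta km/6=25k^2/42$. Lemma~\ref{lem:online} then gives a surplus of
\[
\frac14\cdot\frac{25k^2}{42}-\frac{k^2}{24}=\frac{3k^2}{28}\,. \qedhere
\]
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} to the gadget of Theorem~\ref{thm:gadget} with $k=\lfloor(n-n^{2/3})/36\rfloor$. Then $c=18k\le n/2-n^{2/3}/2$, so $p\to1$ by Chebyshev's inequality. Also $\binom n2=(648+o(1))k^2$. The competitive ratio is therefore at least
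\[
\frac32+\frac{3/28}{648+61}-o(1)=\frac32+\frac{3}{19852}-o(1).
\]
Since $3/19852>0.000151$, the theorem follows.
\end{proof}

\section{A Lower Bound for Move-All-Equally}\label{sec:mae}

We now turn to online MSSC and prove Theorem~\ref{thm:mae}. In this section, an access to position $p$ costs $p$. Let $d=r-1\ge2$. A request consists of its first element in the list of $\MAE$ and $d$ \emph{companions}. If the first element is at position $p$, then all $r$ elements advance by $p-1$ positions, and the other elements keep their relative order.

The idea is that a request of access cost $p$ can push a block of $p-1$ elements back by $d$ positions. Fetching that block later costs about $d$ times the access cost of the requests that pushed it. The fetching requests can in turn push a larger block. We repeat this on $h$ levels, while the cost of a static list stays close to the cost of the lowest level.

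\paragraph{Zones.} Let $b=3d/4\ge3/2$. We divide a prefix of the initial list into nested zones. Zone $i$ consists of the first $z_i$ positions. Set $z_0=f_0=4$. For $i\ge1$, zone $i$ consists of zone $i-1$, then a block $E_i$ of $f_i=z_{i-1}-1$ elements, then a block $F_i$ of $d f_{i-1}t_i$ elements. Here $t_i$ is the least integer with
\[
d f_{i-1}t_i\ge6b^iz_{i-1}.
\]
Since $f_{i-1}\le z_{i-1}$, we have $z_i\le(2+6b^i+d)z_{i-1}\le9b^iz_{i-1}\le r^{i+2}z_{i-1}$.

Let $h=\lfloor\sqrt{\log n/\log r}\rfloor$, and take $C=324$, so that $h\ge18$. Then
\[
2z_h+d\le9r^{h(h+5)/2}\le r^{h^2}\le n .
\]
Unless we say otherwise, the companions of a request are the last $d$ elements of the current list. The first element will always lie in zone $h$, so these companions never enter zone $h$.

\paragraph{Cycles.} A \emph{cycle of level $i$} is a request sequence that starts and ends with zone $i$ in its initial order. It contains $f_i$ \emph{open} requests. Their first element is at position $z_i$, and their companions may be chosen freely, provided that they stay behind zone $i$.

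A cycle of level $0$ consists of four open requests. Each moves the element at position $4$ to the front, so together they restore zone $0$. For $i\ge1$, a cycle of level $i$ has three parts.

\begin{enumerate}
\item Run $t_i$ cycles of level $i-1$. In each of their open requests, choose as companions the $d$ elements directly behind $E_i$. They advance by $z_{i-1}-1=|E_i|$ positions, so they jump exactly over $E_i$ and stay behind zone $i-1$. There are $f_{i-1}t_i$ such requests, so at the end all of $F_i$ has passed $E_i$. Now $E_i$ is at the end of zone $i$.
\item Issue $f_i$ requests whose first element is at position $z_i$. These are the open requests of the cycle. They move $E_i$ to the front and keep its order.
\item Issue $z_{i-1}$ requests whose first element is at position $f_i+z_{i-1}$. They move the original contents of zone $i-1$ ahead of $E_i$ again, which restores zone $i$.
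\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:mae}]
The open requests of a cycle of level $i$ cost $\MAE$ at least $a_i=f_iz_i$. For $i\ge1$ we have $f_i\ge\frac34z_{i-1}$ and $z_i\ge d f_{i-1}t_i\ge6b^iz_{i-1}$. Hence
\[
a_i\ge b\,t_i\,a_{i-1}\qquad\text{and}\qquad a_i\ge4b^iz_{i-1}^2 .
\]

Let $o_i$ be an upper bound on the cost of a cycle of level $i$ for the static solution that keeps the initial list. We can take $o_0=a_0=16$. Parts 2 and 3 of a cycle contain fewer than $2z_{i-1}$ requests, and each of them contains one of the first $2z_{i-1}$ elements of the initial list. So we can take $o_i=t_io_{i-1}+4z_{i-1}^2$. It follows that
\[
\frac{o_i}{a_i}\le\frac1b\cdot\frac{o_{i-1}}{a_{i-1}}+\frac1{b^i}\,,
\]
and by induction $o_h/a_h\le(h+1)/b^h$.

Repeating cycles of level $h$ shows that the competitive ratio is at least $b^h/(h+1)$. Since $b\ge r/2\ge r^{1/3}$ and $h\ge18$, this is at least $r^{h/6}=2^{\Omega(\sqrt{\log n\cdot\log r})}$.
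\end{proof}

\section{Concluding Remarks}

The randomized competitive ratio of list update in the standard model is strictly larger than $3/2$, but its value remains open. Theorem~\ref{thm:reduction} turns any better one-shot game into a better lower bound. Our constant is small for two reasons: only one run in four is complete, and the sweep costs about ten times as much as the gadget. A construction that repeats the obstruction without a full sweep could give a much larger margin. It would also be interesting to know whether the standard and partial cost models have the same ratio on long lists.

For online MSSC, Theorem~\ref{thm:mae} leaves open the behavior of $\MAE$ for $r=2$. It also suggests asking whether every deterministic rule that sees only the positions of the requested elements must have a static ratio that grows with $n$.

\end{document}
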